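# Sharp bounds for the moduli of satellite renormalizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blokh, Levin, Oversteegen and Timorin proved that a root annulus of a satellite renormalization of degree $D$ and relative period $s$ has modulus less than $\pi D/\log(4(s+1))$. We show that the optimal bound is asymptotic to $\pi/(4D\log s)$. We also prove that a fundamental annulus has modulus at most $D^2\sqrt{2/s}$, and that the exponent $1/2$ is optimal.

## 1. Results

Let $f$ be a rational map, and let $g=f^q:U\to V$ be polynomial-like of degree $D\ge2$ with connected filled Julia set $K$. This renormalization is *satellite of relative period* $s\ge2$ if:

- $s$ divides $q$, and $F=f^{q/s}$ has a repelling fixed point $\alpha$;
- the sets $K,F(K),\dots,F^{s-1}(K)$ pairwise meet exactly in $\alpha$;
- $\alpha$ separates none of these sets.

Every satellite cycle in the sense of [BLOT] has these properties. The moduli of the *root annulus* and the *fundamental annulus* are
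$$m=\operatorname{mod}(U\setminus K),\qquad M=\operatorname{mod}(V\setminus\overline U).$$
Since $\operatorname{mod}(V\setminus K)=Dm$, Grötzsch's inequality gives $M\le(D-1)m$.

**Previous results.** The Main Theorem of [BLOT], quoted from the arXiv version, is
$$m<\frac{\pi D}{\log(4(s+1))}.\tag{1}$$
It gives $M=O_D(1/\log s)$. I know of no better general bound for either modulus.

For polynomials with connected Julia set, Blokh, Oversteegen and Timorin [BOT1] bound $M$ in terms of periodic accesses. The external rays at $\alpha$ give no decay in $s$, because $\log\deg f^q$ grows linearly in $s$. Their inequality does give order $1/s$ within a fixed hybrid class in which $\alpha$ is accessible from the interior of $K$. The recent estimates in [BOT2] concern equipotential annuli of disconnected Julia sets and do not involve $s$.

**New results.** Theorems 1 and 2 hold for every satellite renormalization of every rational map.

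**Theorem 1.**

(a) We have $m\le \dfrac1{2\sqrt D}$. If $s\ge10$, then also $m\le\dfrac{\pi D}{4\log(s/\pi^2)}$.

(b) There is an absolute constant $C$ such that
$$\frac{\pi}{Dm}\ \ge\ 4\log s-32\log\log s-24\log D-C .$$

Part (a) already improves (1) for every pair $(s,D)$: use its first bound for $s\le40$ and its second for $s>40$.

**Theorem 2.** We have $mM\le 2D^3/s$. Consequently $M\le D^2\sqrt{2/s}$.

**Theorem 3.** There are absolute constants $c,C,s_0>0$ with the following property. For all $D\ge2$, $s\ge s_0$ and $t\in[\log\log s,\sqrt s]$, some polynomial has a satellite renormalization of degree $D$ and relative period $s=q$ with
$$\frac\pi{Dm}\le4\log s+Ct,\qquad M\ge \frac{ct}s .$$

**Corollary.** Fix $D$, and take suprema over all satellite renormalizations of degree $D$ and relative period $s$. As $s\to\infty$,
$$\sup m\sim\frac{\pi}{4D\log s},\qquad \sup M\asymp\frac1{\sqrt s}.$$
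If $D$ also varies, then $\sup m\sim\pi/(8\log s)$.

For the last assertion, use Theorem 1(a) when $D\ge4\log^2s$ and Theorem 1(b) otherwise.

The degree of the polynomials in Theorem 3 is not controlled. I do not claim sharpness for a fixed degree of $f$.

**Methods.** The main new observation is that the linearizing map at $\alpha$ is injective on almost all overlaps of the lifted renormalization domains (Lemma 6). We exploit this by length–area estimates on a quotient torus, an idea from the Pommerenke–Levin–Yoccoz inequality [H]. Lemma 5 refines the idea of the Static Theorem of [BLOT]. The gluing in §5 is in the spirit of Branner–Douady surgery [BD].

Standard facts about moduli and harmonic measure are in [A]. *Energy* means Dirichlet integral.

## 2. Pullbacks and the explicit bounds

Put $\lambda=F'(\alpha)$ and $\mu=\lambda^s$. For $j\ge0$, let $V_j$ be the component of $F^{-j}(V)$ containing $\alpha$, and let $K_j=V_j\cap F^{-j}(K)$. Thus $V_s=U$ and $K_s=K$.

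Since $K$ is connected, $V_{ns}$ is a disc and the critical points of $g^n$ in it lie in $K$. The maps $F:V_{j+1}\to V_j$ are proper. This gives the following facts.

- Each $V_j$ is a disc, $V_{j+s}\Subset V_j$, and $\bigcap_nV_{j+ns}=K_j$.
- The set $K_j=F^{ns-j}(K)$ depends only on $j$ mod $s$, and $K_i\cap K_j=\{\alpha\}$ for $i\not\equiv j$.
- The degree $D_j$ of $F:V_j\to V_{j-1}$ counts the preimages of $\alpha$ in $K_j$. So it depends only on $j$ mod $s$, and $D_1\cdots D_s=D$.
- $F^j$ is an unbranched covering of degree $D_1\cdots D_j$ from $V_j\setminus K_j$ to $V\setminus K$, and from $V_j\setminus\overline{V_{j+s}}$ to $V\setminus\overline U$.

Let $\omega_j$ be the continuous function equal to $1$ on $K_j$, equal to $0$ off $V_j$, and harmonic in between. Its energy is $E_j=1/\operatorname{mod}(V_j\setminus K_j)$. Hence
$$E_0=\frac1{Dm},\qquad E_j\le\frac1m,\qquad E_{s+j}\le\frac Dm\qquad(0\le j\le s).\tag2$$

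**Lemma 4.** $m\le1/(2\sqrt D)$.

*Proof.* First, $K_i\not\subset V_j$ when $i\not\equiv j$. Otherwise connectedness gives $K_{i+n}\subset V_{j+n}$ for all $n$, and so $K_i\subset K_j$.

Second, $V_0\cup V_1$ is not the sphere. Let $O_n$ be the component of $V_n\cap V_{n+1}$ containing $\alpha$. It is multiply connected exactly when $V_n\cup V_{n+1}$ is the sphere. The proper map $F:O_{n+1}\to O_n$ has degree one, because $\alpha$ is its own only preimage there and is not critical. So if $V_0\cup V_1$ were the sphere, the same would hold for every $V_n\cup V_{n+1}$, and hence for $K_0\cup K_1$. This is impossible, since $K_0\cap K_1=\{\alpha\}$.

For $a,b\in(0,1)$, the Jordan discs $\{\omega_0>a\}$ and $\{\omega_1>b\}$ both contain $\alpha$. By the above, their closures are not nested and do not cover the sphere. So their boundaries meet at least twice. Thus $(\omega_0,\omega_1)$ covers the open unit square at least twice, and
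$$2\le\int|\nabla\omega_0||\nabla\omega_1|\le\sqrt{E_0E_1}\le \frac1{\sqrt D\,m}.\qquad\square$$

Let $G_j$ be the Green function of $V_{j+s}$ with pole $\alpha$.

**Lemma 5.** If $s\ge3$, there is $j\in[0,s)$ such that $G_j(z)\le2\pi^2/s$ for all $z\in V_{j+s}\setminus\{\alpha\}$ with $g(z)=\alpha$.

*Proof.* For each $j$, choose such a point $z_j$ maximizing $a_j=G_j(z_j)$. All preimages of $\alpha$ in $V_{j+s}$ lie in $K_j$, so $z_i\notin V_{j+s}$ for $i\ne j$. Uniformize the sphere punctured at $z_0,\dots,z_{s-1}$ by the unit disc, with $0\mapsto\alpha$.

The punctured disc $V_{j+s}\setminus\{z_j\}$ is the upper half-plane modulo $2\pi\mathbb Z$, with $\alpha$ at height $a_j$. Its generating loop gives a parabolic deck transformation $P_j$ belonging to the cusp $z_j$. By the Schwarz–Pick lemma,
$$l_j:=2\sinh\tfrac12d(0,P_j0)\le2\pi/a_j,$$
where $d$ is hyperbolic distance.

The fixed points of the $P_j$ are distinct. Two of them, say those of $P_i$ and $P_j$, subtend an angle $0<\theta\le2\pi/s$ at $0$. Pass to the half-plane with base point $\sqrt{-1}$ and $P_i(z)=z\pm l_i$. The lower left entry of $P_j$ then has absolute value $l_j\sin^2(\theta/2)$.

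Shimizu's lemma [S] states that if a discrete subgroup of $PSL_2(\mathbb R)$ contains $z\mapsto z+l$, then every nonzero lower left entry has absolute value at least $1/|l|$. Hence $a_ia_j\le4\pi^2\sin^2(\pi/s)$, and the lemma follows. $\square$

**Proof of Theorem 1(a).** The first bound is Lemma 4. For the second, take $j$ from Lemma 5. The hyperbolic distance from $\alpha$ to $z_j$ in $V_{j+s}$ is
$$d=\log\coth(a_j/2)\ge\log(s/\pi^2).$$
Map $V_{j+s}$ to the strip $|\operatorname{Im}z|<\pi/2$, sending these points to $0$ and $d$. Every vertical crosscut between them meets $K_j$, so $\omega_{j+s}$ has variation at least $2$ on it. By Cauchy–Schwarz, $E_{j+s}\ge4d/\pi$. Now apply (2). $\square$

For the same $j$, the map $g:V_{j+s}\to V_j$ is a Blaschke product in Riemann coordinates centred at $\alpha$. Write $\operatorname{rad}$ for conformal radius. Computing the derivative at the centre gives
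$$|\mu|\,\frac{\operatorname{rad}V_{j+s}}{\operatorname{rad}V_j}\ge e^{-2\pi^2(D-1)/s}.$$
Also $2\pi\operatorname{mod}(V_j\setminus\overline{V_{j+s}})\le\log(\operatorname{rad}V_j/\operatorname{rad}V_{j+s})$. Therefore
$$\frac{2\pi M}D\le\log|\mu|+\frac{2\pi^2D}s\qquad(s\ge3).\tag3$$

## 3. The linearizing plane

### 3.1. Lifts

Let $L$ be the meromorphic function on $\mathbb C$ with $L(0)=\alpha$, locally injective at $0$, and satisfying $L(\lambda z)=F(L(z))$. Put
$$\hat V=\{z:L(\lambda^{-n}z)\in V_n\ \forall n\ge0\},\qquad \hat K=\{z:L(\lambda^{-n}z)\in K_n\ \forall n\ge0\}.$$
In each definition the condition for $n+1$ implies the condition for $n$.

For $j\ge0$, the set $\lambda^{-j}\hat V$ is defined by $L(\lambda^{-n}z)\in V_{n+j}$ for all $n\ge0$. It is a union of components of $L^{-1}(V_j)$, so it is open. The set $\hat K=\hat V\cap L^{-1}(K)$ is closed. Moreover $\mu\hat K=\hat K$, and $\lambda^j\hat K\cap\hat K=\{0\}$ when $s\nmid j$. The sets $\mu^{-n}\hat V$ decrease to $\hat K$.

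All components of $\hat K$ and of $\mathbb C\setminus\hat V$ are unbounded. To see this, take a closed disc $\Delta$ about $0$ on which $L$ is injective, with $L(\Delta)\subset U$ and $K\not\subset L(\Delta)$. If $z\in\hat K$ and $n$ is large, a subcontinuum of $K\cap L(\Delta)$ joins $L(\mu^{-n}z)$ to $L(\partial\Delta)$. Lift it to $\Delta$ and multiply by $\mu^n$. This gives a continuum in $\hat K$ from $z$ to $\mu^n\partial\Delta$. For $z\notin\hat V$, use the complement of $V_{ns}$ in place of $K$.

Now pass to logarithms:
$$\Psi(w)=L(e^w),\qquad\mathcal V=\exp^{-1}\hat V,\qquad\mathcal K=\exp^{-1}\hat K.$$
The set $\mathcal V$ contains a left half-plane. All components of $\mathcal K$ and of $\mathbb C\setminus\mathcal V$ are unbounded. Indeed, a bounded one would lie in a compact relatively open subset, whose exponential would again be compact and relatively open.

Let $\Lambda$ be the lattice of all $v$ with $e^v=\lambda^{n(v)}$ for some integer $n(v)$. Thus $\operatorname{Re}v=n(v)\log|\lambda|$. The sublattice $\Lambda_0=\{v:s\mid n(v)\}$ has index $s$. The set $\mathcal K$ is $\Lambda_0$-invariant, and it is disjoint from $\mathcal K+v$ for $v\in\Lambda\setminus\Lambda_0$.

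### 3.2. Injectivity on overlaps

Call a residue mod $s$ *bad* if it equals $i-i'$ with $D_i>1$ and $D_{i'}>1$. In particular $0$ is bad. If $\nu$ residues $i$ have $D_i>1$, the number of bad residues is at most
$$\nu(\nu-1)+1<2^\nu\le D.$$
Call $v\in\Lambda$ *good* if $n(v)$ is not bad. This property is invariant under $v\mapsto-v$.

**Lemma 6.** If $v$ is good and $\operatorname{Re}v>0$, then $\Psi$ is injective modulo $2\pi i$ on $\mathcal V\cap(\mathcal V-v)$.

*Proof.* Let $j=n(v)$, and let $z,z'\in\hat V\cap\lambda^{-j}\hat V$ satisfy $L(z)=L(z')$. Both $L(\lambda^{-n}z)$ and $L(\lambda^{-n}z')$ lie in $V_n\cap V_{n+j}$. For $n\ge1$, the map $F$ is injective on this set, because $D_n=1$ or $D_{n+j}=1$. By induction, $L(\lambda^{-n}z)=L(\lambda^{-n}z')$ for all $n$. Since $L$ is injective near $0$, we get $z=z'$. $\square$

**Lemma 7.** For every good $v$ there is a $\Lambda_0$-periodic Borel density $\rho\ge0$ with
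$$\int_{\mathbb C/\Lambda_0}\rho^2\le\frac{D+1}m$$
such that every segment from $\mathcal K$ to $\mathcal K-v$ has $\rho$-length at least $1$.

*Proof.* Changing $v$ by an element of $\Lambda_0$, assume $0<j=n(v)<s$. Let $\mathcal O=\mathcal V\cap(\mathcal V-v)$, and fix $\tau$ with $e^\tau=\mu$. Put
$$\rho_0=\mathbf 1_{\mathcal O}\max\big(|\nabla(\omega_s\circ\Psi)|,\,|\nabla(\omega_{s+j}\circ\Psi)|\big),\qquad\rho(w)=\sup_{n\in\mathbb Z}\rho_0(w+n\tau).$$
Gradients are taken to be zero where the function equals $0$ or $1$. By Lemma 6 and (2),
$$\int_{\mathbb C/\Lambda_0}\rho^2\le\int_{\mathbb C/2\pi i\mathbb Z}\rho_0^2\le E_s+E_{s+j}\le\frac{D+1}m.$$

Let $I$ be a segment from $\mathcal K$ to $\mathcal K-v$. Then $I+n\tau\subset\mathcal O$ for $n\ll0$. This fails for $n\gg0$, because one endpoint is not in $\mathcal K$. After translating, we may assume $I\subset\mathcal O$ and $I+\tau\not\subset\mathcal O$.

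So $I$ leaves $\mathcal V-\tau$ or $\mathcal V-v-\tau$. These sets are unions of components of $\Psi^{-1}(V_s)$ and $\Psi^{-1}(V_{s+j})$. They contain $\mathcal K$ and $\mathcal K-v$ respectively. Hence $\omega_s\circ\Psi$ or $\omega_{s+j}\circ\Psi$ takes both values $1$ and $0$ on $I$. $\square$

### 3.3. The lifted Julia set is nearly straight

**Proposition 8.** Let $s>D$ and $Q=D^2/m$. Then
$$\log|\mu|\le2\pi Q/s.\tag4$$
If also $Q^2<s$, there are a nonvertical line $\ell$ and a number $H\in(0,2\pi]$ such that, with $\sigma=3Q^2H/s$:

1. $\mathcal K$ lies within distance $\sigma$ of the lines $\ell+\Lambda_0$, which are spaced $H$ apart.
2. Every segment of $\ell$ is covered by the orthogonal projection of a connected subset of $\mathcal K$ lying within $\sigma$ of $\ell$.
3. Every $w$ with $\operatorname{Re}w\ge0$ is within $\sigma$ of a good vector with positive real part.

*Proof.* **Direction.** By compactness of $\mathbb C/\Lambda_0$, a small open metric neighbourhood $\mathcal N$ of $\mathcal K$ is disjoint from $\mathcal N+v$ for all $v\in\Lambda\setminus\Lambda_0$. A component of $\mathcal N$ has infinite area, so it does not inject into $\mathbb C/\Lambda$. The image of $\mathcal N$ therefore contains an essential closed curve. Being open, it contains a simple one.

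The class $u\in\Lambda$ of this simple curve is primitive, and the curve has a lift $\Gamma\subset\mathcal N$. Since $\Gamma+u=\Gamma$, we have $u\in\Lambda_0$. Complete $u$ to a basis $u,u'$ of $\Lambda$. Then $\Lambda_0=\mathbb Zu+\mathbb Zsu'$, and $\Gamma+ku'$ misses $\mathcal K$ whenever $s\nmid k$.

If $\operatorname{Re}u=0$, then $\exp(\Gamma+u')$ winds around $0$ and misses $\hat K$. This is impossible, since the component of $\hat K$ through $0$ is unbounded. So we may assume $\operatorname{Re}u>0$.

Use orthonormal coordinates $x,y$ with $x$ along $u$ and $b:=y(u')>0$. Put $H=sb$. Since $2\pi i\in\Lambda_0$ is not parallel to $u$, we have $H\le2\pi$.

**Barriers.** Each component $X$ of $\mathcal K$ has bounded $y$-range, because it misses the curves $\Gamma+ku'$ with $s\nmid k$. The closure of its image in the cylinder $\mathbb C/\mathbb Zu$ is thus a continuum. This continuum separates the two ends of the cylinder. Otherwise the lifts of a simple path joining the ends would confine $X$ to a bounded set.

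Call a continuum separating the ends a *barrier*. Disjoint barriers are ordered: $Z<Z^*$ means that $Z^*$ lies in the complementary component of $Z$ containing the upper end. In that case $Z$ lies in the lower complementary component of $Z^*$. So the function $t_Z(x)=\max\{y:(x,y)\in Z\}$ satisfies $t_Z<t_{Z^*}$.

Fix one component $X$, with barrier $Z_0$, and put $Z_k=Z_0+ku'$. Then $Z_k<Z_{k+1}$.

**Length–area estimates.** The residue $n(u')$ generates $\mathbb Z/s$. So among any $D$ consecutive multiples of $u'$, one is good. Fix a good $ku'$ with $1\le k<D$, and apply Lemma 7 with $v=-ku'$.

The segments in the $y$-direction between the graphs of $t_{Z_0}$ and $t_{Z_k}$ have $\rho$-length at least $1$. They fill a region of area $kb|u|$. This region lies in a fundamental domain for $\Lambda_0$, namely the one between the graphs of $t_{Z_0}$ and $t_{Z_s}$. By Cauchy–Schwarz, $|u|^2\le kb|u|(D+1)/m$, and so
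$$|u|\le Qb.$$
Since $\log|\mu|\le\operatorname{Re}u$ and $b\le2\pi/s$, this proves (4).

Now assume $Q^2<s$, and let $Y$ be the length of the $y$-range of $Z_0$. If $Y>kb$, the circles $y=\text{const}$ meet both $Z_0$ and $Z_k$ for an interval of heights of length $Y-kb$. On each such circle $\int\rho^2dx\ge1/|u|$. A band of height $H$ is a fundamental domain, so
$$\min(Y-kb,H)\le|u|(D+1)/m\le Q^2b<H.$$
Hence $Y\le(D+Q^2)b$.

**Other components.** Let $Z^*$ be the barrier of any component of $\mathcal K$. After translating by a multiple of $su'$, we have $Z_{-1}<Z^*<Z_{s-1}$. We claim that $Z^*<Z_1$. Otherwise
$$Z_0<Z_1<Z^*<Z^*+u'<Z_s.$$
These barriers come alternately from $\mathcal K$ and $\mathcal K+u'$. The map $\Psi$ sends these two sets into $K$ and into some $K_j\ne K$. The four gaps between consecutive barriers, together with their translates by multiples of $su'$, are pairwise disjoint.

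We use the plane separation theorem [W, VI.3.1]. It states that if two planar compacta have totally disconnected intersection, then two points outside the intersection, one from each set, are separated by a Jordan curve meeting the union only within the intersection. Since $K\setminus\{\alpha\}$ and $K_j\setminus\{\alpha\}$ are connected, some Jordan curve $J$ through $\alpha$ separates them.

Near $\alpha$, the curve $J$ consists of two arcs ending at $\alpha$. Lift each by the local inverse of $L$ and then by the logarithm. The lifts of one arc avoid $\mathcal K\cup(\mathcal K+u')$, and they differ by elements of $2\pi i\mathbb Z\subset\Lambda_0$. So they meet at most one of the four gaps.

Some gap therefore meets no lift of either arc. Take a segment crossing that gap, lift it to $\mathbb C$, and translate it far to the left by a multiple of $u$. Its $\Psi$-image joins $K\setminus\{\alpha\}$ to $K_j\setminus\{\alpha\}$ and misses $J$. This contradiction proves the claim.

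**Conclusion.** Let $\ell$ be the line parallel to $u$ through a point of $X$. Lemma 4 gives $Q>D$. By the claim, $\mathcal K$ lies within $Y+b\le\sigma$ of $\ell+\Lambda_0$, which is assertion 1. The translates $X+nu$ of the unbounded set $X$ give assertion 2. Finally, every point is within $Db+|u|<\sigma/2$ of a good vector. Applying this to $w+\sigma/2$ gives assertion 3. $\square$

**Proof of Theorem 2.** If $s\le D$, then $mM\le Dm^2\le1/4$ by Lemma 4. If $s>D$, then (3) and (4) give
$$M\le\frac{D^3}{sm}+\frac{\pi D^2}s\le\frac{2D^3}{sm},$$
because $\pi m<D$. In both cases $mM\le2D^3/s$. Finally, $M^2\le DmM\le2D^4/s$. $\square$

## 4. Proof of Theorem 1(b)

Put $T=\log s$, and recall that $E_0=1/(Dm)$. We may assume that $s$ is large, that $E_0\le2T$, and that $s\ge96D^6T^8$. Otherwise the inequality is trivial for a suitable $C$. Then $Q\le2D^3T$, and all of Proposition 8 applies.

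Rescale the $w$-plane so that $\sigma=1$. This does not change energies. The spacing of the lines becomes $H=s/(3Q^2)$, so
$$8T^6\le\frac s{12D^6T^2}\le H\le s.\tag5$$
The period of the exponential has length at least $H$. So Lemma 6 gives true injectivity on sets of diameter less than $H$.

Let $\omega=\omega_0\circ\Psi$ on $\mathcal V$ and $\omega=0$ elsewhere. This function is continuous, equals $1$ on $\mathcal K$, and is subharmonic off $\mathcal K$. Put $\delta(w)=\operatorname{dist}(w,\mathbb C\setminus\mathcal V)$. The components of $\mathbb C\setminus\mathcal V$ are unbounded, so Beurling's projection theorem gives
$$\omega(w)\le C\sqrt{\delta(w)/\operatorname{dist}(w,\mathcal K)}.\tag6$$

**Step 1: two upper bounds for energy.** By Proposition 8(3), there is a good $v$ with $|v|\le1$ and $\operatorname{Re}v>0$. The set $\{\delta>1\}$ lies in $\mathcal V\cap(\mathcal V-v)$. By Lemma 6,
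$$\int_{B(w,H/4)\cap\{\delta>1\}}|\nabla\omega|^2\le E_0\qquad\text{for every }w.\tag7$$

Let $R=\sup\{\operatorname{Re}w:\delta(w)\ge2T^4\}$. Since $\mathcal V$ contains a left half-plane, $R>-\infty$. Suppose $R=+\infty$. By compactness of $\mathbb C/\Lambda_0$, some disc $B$ of radius $T^4$ satisfies $B+v_n\subset\mathcal V$, with $v_n\in\Lambda_0$ and $\operatorname{Re}v_n\to+\infty$. Then $B\subset\mathcal K$, contradicting Proposition 8(1). So $R$ is finite, and
$$\delta(w)\le2T^4\qquad\text{if }\operatorname{Re}w\ge R.\tag8$$

Choose $w_*$ with $\delta(w_*)\ge2T^4$ and $\operatorname{Re}w_*>R-1$. If $\operatorname{Re}w\le R$, there is a good $v$ with $\operatorname{Re}v>0$ within $1$ of $w_*-w+1$. Then $B(w,T^4)+v\subset\mathcal V$, and Lemma 6 gives
$$\int_{B(w,T^4)}|\nabla\omega|^2\le E_0\le2T\qquad\text{if }\operatorname{Re}w\le R.\tag9$$

**Step 2: few radii are pinched.** Let $w_0$ be the point of $\ell$ with real part $R$. Let $w_r\in\ell$ be at distance $r$ to its left. Call $r$ *pinched* if $\delta(w_r)\le T^2$.

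If $r$ is pinched, every circle about $w_r$ with radius in $(T^2,2T^2)$ meets both $\mathcal K$ and $\mathbb C\setminus\mathcal V$. So $B(w_r,2T^2)$ carries energy at least an absolute constant. By (9), an interval of length $T^4$ contains only $O(T)$ pinched radii that are pairwise $4T^2$ apart. The pinched radii in such an interval therefore have measure $O(T^3)$. Summing over intervals gives
$$\int_{\{r\in[T^6,H/4]\text{ pinched}\}}\frac{dr}r\le\sum_{1\le n\le s}\frac{O(T^3)}{nT^4}=O(1).\tag{10}$$

**Step 3: the other radii.** Let $r\in[T^6,H/4]$ be unpinched, and let $C_r=\partial B(w_0,r)$. By Proposition 8(2), $C_r$ contains a point $p\in\mathcal K$ with $|p-w_r|\le2$.

The point $w_r$ divides the left half of $C_r$ into arcs of angles $\theta\le\pi/2$ and $\pi-\theta$. If $\theta\ge\pi/4$, use both arcs. Otherwise use only the first, prolonged to angle $\pi/4$. In either case each arc used has angle in $[\pi/4,3\pi/4]$ and ends in $\{\operatorname{Re}w\ge R\}$. The reciprocals of the angles sum to at least $4/\pi$.

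Move the starting point from $w_r$ to $p$, which changes the angles by $O(1/r)$. Follow each arc from $p$ to the first point $p'$ with $\delta(p')\le1$. If there is no such point, let $p'$ be the end of the arc. Since $\cos(3\pi/8)>1/3$, Proposition 8(1) gives
$$\operatorname{dist}(p',\mathcal K)\ge|p'-w_r|/3-1.$$

In the first case, $\delta(p')\le1$ and $|p'-w_r|\ge T^2-1$. In the second, $\delta(p')\le2T^4$ by (8), and $|p'-w_r|\ge T^6/2$. In both cases (6) gives $\omega(p')=O(1/T)$. Since $\omega(p)=1$, Cauchy–Schwarz on the arcs yields
$$\int_{C_r\cap\{\delta>1\}}|\nabla\omega|^2\,|dw|\ge\frac{4/\pi-O(1/T)}r.$$

Integrate over the unpinched radii, and use (7), (10) and (5):
$$E_0\ge\frac4\pi\log\frac H{T^6}-O(1)\ge\frac4\pi\log\frac s{D^6T^8}-O(1).\qquad\square$$

## 5. Proof of Theorem 3

We construct a polynomial-like map that is almost linear on a large region. We then glue $s$ copies of it to obtain an $s$-th iterative root, and approximate that root by a polynomial.

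Notation is local to this section. We first fix a large absolute constant $A$, and then take $s$ large. The constants $c,C$ do not depend on $A$ unless indexed by it. All estimates are uniform in $D$ and $t$.

### 5.1. The model

Put $\varepsilon=t/s$ and write $z=e^{\varepsilon x+i\theta}$, with $x(0)=-\infty$. Let $\kappa=e^{\varepsilon(A-1/2)}$ and $K=[0,\kappa]$. For $0<a\le1/2$, define
$$V=\mathbb D\cup\{0\le x<A,\ |\theta|<(2-x/A)/s\},$$
$$U=e^{-\varepsilon}V\cup\{A-2<x<A-\tfrac14,\ |\theta|<a/s\}.$$
Each is a disc with a thin tube attached, and $K\subset U\Subset V$.

By symmetry, $K$ is a hyperbolic geodesic segment in $V$. Its length $d$ is at most $\log s+CAt$. The asymptotics of the Grötzsch ring give
$$\pi/\operatorname{mod}(V\setminus K)=4d+O(1)\le4\log s+C_At.\tag{11}$$

The tube of $U$ is at distance at least $c_A/s$ from $\partial V$, so it has a cutoff function of energy at most $C_At$. The radial cutoff between radii $e^{-\varepsilon}$ and $1$ has energy $2\pi s/t$. Take the maximum of the two. Since $t\le\sqrt s$, we get
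$$\operatorname{mod}(V\setminus\overline U)\ge c_At/s.\tag{12}$$

Integration across the tube gives $1/\operatorname{mod}(V\setminus K)\ge(A-1)t$. When $a=1/2$, combine the rescaled potential of $V\setminus K$ with a cutoff in the added rectangle. For $A$ large this gives
$$\frac1{\operatorname{mod}(U\setminus K)}\le\frac1{\operatorname{mod}(V\setminus K)}+Ct\le\frac2{\operatorname{mod}(V\setminus K)}.$$
The left side is continuous in $a$ and tends to infinity as $a\to0$. Choose $a$ so that $\operatorname{mod}(V\setminus K)=D\operatorname{mod}(U\setminus K)$.

Let $\Phi_U,\Phi_V$ map these two annuli onto round annuli, with $K$ corresponding to the inner boundary $|\zeta|=1$. Normalize them to commute with conjugation and to be positive on the negative axis. Put
$$g_0=\Phi_V^{-1}\big((\Phi_U)^D\big).$$
The two sides of $K$ correspond to conjugate points of the unit circle. So $g_0$ extends continuously, and hence holomorphically, across $K$.

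The map $g_0:U\to V$ is polynomial-like of degree $D$, with $g_0(0)=0$ and $g_0(\kappa)\in\{0,\kappa\}$. Its $D-1$ critical points are simple, lie in $(0,\kappa)$, and map into $\{0,\kappa\}$. Its filled Julia set is $K$, because the potential of $V\setminus K$ strictly decreases under $g_0$ on $U\setminus K$.

Let $V'=V\setminus[\kappa,\infty)$. The principal $D$-th root defines an inverse branch $h:V'\to V'\cap U$ of $g_0$ fixing $0$. By Schwarz's lemma, $\mu:=g_0'(0)>1$. The Koenigs function $\varphi=\lim\mu^nh^n$ is univalent on $V'$, and $\varphi\circ h=\varphi/\mu$.

### 5.2. The model is almost linear

**Lemma 9.** On $Y=e^{-\varepsilon/2}V\cap\{x\le9\}$, both $\xi(z)=\log(e^\varepsilon h(z)/z)$ and $\log(\varphi(z)/z)$ are $o(1/s)$.

*Proof.* Let $W=V\cap\{x<A-1\}$. To reach the end arc of $W$ from $0$, a path must leave $\mathbb D$ through a gap of length $4/s$. It must then cross a tube of aspect ratio at least $(A-1)t/4$. So the end arc has harmonic measure at most $Cs^{-1}e^{-At/2}$.

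Let $\Omega$ be $V$ or $e^\varepsilon U$. It omits the unit circle outside the gap, so its Green function with pole $0$ is at most $C/s$ outside $\mathbb D$. Integrating this function against harmonic measure on $\partial W$ gives
$$\log(\operatorname{rad}\Omega/\operatorname{rad}W)\le\eta:=Cs^{-2}e^{-At/2}.$$

Schwarz's lemma gives $\mu\operatorname{rad}U\le\operatorname{rad}V$. Hence, in normalized Riemann coordinates of $W$ and $U$, both $h$ and $z\mapsto e^{-\varepsilon}z$ become self-maps $\psi$ of $\mathbb D$ with $\psi(0)=0$ and $\psi'(0)\ge1-\eta$. The function $1-\psi(\zeta)/\zeta$ has nonnegative real part, so
$$|\psi(\zeta)-\zeta|\le\frac{2\eta|\zeta|}{1-|\zeta|}.$$
Let $\zeta$ be the coordinate of $z\in W$. As long as $\eta/(1-|\zeta|)^2$ is small, Koebe's theorem gives
$$|h(z)-e^{-\varepsilon}z|\le\frac{C\eta|\zeta|}{(1-|\zeta|)^2}\operatorname{dist}(e^{-\varepsilon}z,\partial U).$$

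If $|z|\le e^{-\varepsilon/2}$, then $|\zeta|\le|z|$ and the last distance is $O(1-|z|)$. So $|\xi(z)|\le C\eta/(1-|z|)$.

Any other $z\in Y$ is at hyperbolic distance at most $\log s+Ct+C_A$ from $0$ in $W$, as one sees by going along the real axis and then along a circle. For such $z$ the last distance is $O(\varepsilon)$. So for large $s$ we have $|\xi(z)|\le\eta se^{C_1t}$, with $C_1$ independent of $A$.

Fix $A$ so large that the smallness condition holds on $Y$ and $\eta e^{C_1t}\le s^{-2}e^{-2t}$. Then $\xi=o(1/s)$ on $Y$. In particular $|h(z)|\le e^{-\varepsilon/2}|z|$ there, and $h(Y)\subset U\cap\{x\le9\}\subset Y$.

With $z_n=h^n(z)$,
$$\log(\varphi(z)/z)=\sum_{n\ge0}\big(\xi(z_n)-\xi(0)\big).$$
Only $O(1)$ terms have $|z_n|>e^{-\varepsilon/2}$. By the bound on $\xi$ and Schwarz's lemma, each other term is $O\big(\eta|z_n|/(1-|z_n|)\big)$. These terms sum to $O(\eta s\log s)$. This is $o(1/s)$, because $e^t\ge\log s$. $\square$

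Consider the circular crosscuts of $V$ with $7\le x\le7\frac14$. This family has modulus at least $ct$. Their $h$-images are symmetric crosscuts of $U$, passing through real points with $6-o(1)\le x\le6\frac14+o(1)$. The images that leave $\{5<x<7\}$ run along the tube for logarithmic length at least $\varepsilon/2$. So they form a family of modulus at most $C/t$.

Hence one of the crosscuts, $\beta$, satisfies $h(\beta)\subset\{5<x<7\}$. Let $V^\flat$ be the component of $V\setminus\beta$ containing $0$. Then $h(V^\flat)$ is the component of $U\setminus h(\beta)$ containing $0$. It contains $U\cap\{x\le5\}$ and lies in $\{x<7\}$. Define
$$U(\tau)=\{z\in U:x\le8,\ |\varphi(z)|<\mu^\tau\},\qquad V(\tau)=\{z\in V^\flat:|\varphi(z)|<\mu^\tau\}.$$
By Lemma 9, $\log\mu=\varepsilon+o(1/s)$ and $U(4)\subset\{x<5\}$. For $1\le\tau\le4$ we obtain:

- **(G1)** $U\cap V(\tau)=U(\tau)$. The map $g_0$ sends $U(\tau-1)$ conformally onto $V(\tau)$, with $\varphi\circ g_0=\mu\varphi$. The closure of $V(3)$ in $V$ lies in $V(4)$.
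- **(G2)** $|\arg\varphi|<3/s$ on $V(4)\setminus V(1)$. Indeed, $h$ maps this set into the tube of $U$, where $|\theta|<2/s$.
- **(G3)** $U(\tau)$ and $V(\tau)$ are connected. Indeed, Lemma 9 and Cauchy's estimate give $z\varphi'/\varphi=1+o(1)$ on $U\cap\{-\frac12\le x\le8\}$. So $U(\tau)$ is starlike for all $\tau\in[0,4]$.

### 5.3. Gluing

Let $\lambda=\mu^{1/s}e^{2\pi i/s}$ and $\Delta_\tau=\{|z|<\mu^\tau\}$. Take $\Delta_3$ and the copies $V\times\{k\}$ for $0\le k<s$. For $y\in V(3-k/s)$, identify $(y,k)$ with $\lambda^k\varphi(y)\in\Delta_3$. Call the resulting space $S$.

By (G2), the glued parts of different copies lie in disjoint closed sectors over $\mu^2\le|z|\le\mu^3$. Together with the last assertion of (G1), this shows that $S$ is Hausdorff. So $S$ is a noncompact Riemann surface.

Each copy is attached along a connected set, so $S$ is simply connected by van Kampen's theorem. By uniformization we may regard $S$ as a domain in $\mathbb C$. Different copies meet only in $\Delta_2$, so the subdomain
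$$S'=\Delta_2\cup\bigcup_k\big(U\times\{k\}\big)$$
is simply connected for the same reason.

Define $F:S'\to S$ by
$$F(z)=\lambda z\ \text{ on }\Delta_2,\qquad F(y,k)=(y,k+1)\ \text{ for }k<s-1,\qquad F(y,s-1)=(g_0(y),0).$$
These formulas agree on overlaps by (G1). The centre $\alpha$ of $\Delta_2$ is a repelling fixed point, and $F^s=g_0$ on $U\times\{0\}$. The arcs $K\times\{k\}$ pairwise meet only at $\alpha$, since their glued parts lie on different rays.

### 5.4. Polynomial approximation

Identify $V$ with $V\times\{0\}$. Choose a smooth disc $V^*$ with $U\Subset V^*\Subset V$, so close to $V$ that (11) and (12) hold for $V^*$ with slightly changed constants.

The $s$ copies of $\{0,\kappa\}\cup\operatorname{Crit}(g_0)$ form a finite $F$-invariant subset of $S'$. By Runge's theorem and Hermite interpolation, there are polynomials $f$ converging to $F$ locally uniformly on $S'$, with the same values and first derivatives as $F$ on this set.

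For $f$ close to $F$, there is a polynomial-like restriction $f^s:U_f\to V^*$ of degree $D$, with $U_f\Subset U$. It has the same critical points and critical orbits as $g_0$. So its filled Julia set $K_f$ is connected. By upper semicontinuity, $K_f$ lies in any prescribed neighbourhood of $K$ once $f$ is close enough to $F$.

By the Straightening Theorem [DH], this restriction is hybrid equivalent to a polynomial $P$ of degree $D$. Normalize so that $0,\kappa$ correspond to $\pm1$. Then $P^2-1$ has simple zeros at $\pm1$ and double zeros at the $D-1$ critical points. Hence
$$D^2(P^2-1)=(z^2-1)(P')^2.$$
So $P$ is a Chebyshev polynomial up to sign, and $K_f$ is an arc with endpoint $\alpha$. For $k<s$, the map $f^k$ is injective near $K$. Thus each $f^k(K_f)$ is also an arc with endpoint $\alpha$.

The intersection of two of these arcs is forward invariant under $f^s$. It also lies in an arbitrarily small neighbourhood of the repelling point $\alpha$. Hence it equals $\{\alpha\}$.

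The renormalization is therefore satellite of relative period $s$. Its moduli satisfy $Dm=\operatorname{mod}(V^*\setminus K_f)$ and $M\ge\operatorname{mod}(V^*\setminus\overline U)$. Theorem 3 now follows from (11) and (12). $\square$
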